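\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\from}{\colon}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{\mathcal{N}}
\newcommand{\game}{\mathcal{G}}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[Sharp thresholds for unfriendly colorings]{Sharp thresholds for Borel and measurable unfriendly colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-coloring of a graph is unfriendly if no vertex shares its color with more than half of its neighbors. We show that every Borel graph of maximum degree at most four has a Borel unfriendly coloring, and that for every $d\geq 5$ some acyclic $d$-regular Borel graph has none. We also extend the theorem of Conley and Tamuz on measure preserving graphs of finite average degree to a class of graphs of infinite average degree, and show that it does not extend to all locally finite measure preserving graphs.
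\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally finite graph on a set $X$. Write $G_x$ for the set of neighbors of $x$, and $\deg(x)=|G_x|$. A coloring $c\from X\to 2$ is \emph{unfriendly} if each $x$ has at least $\deg(x)/2$ neighbors of the opposite color. A maximum cut of a finite graph is unfriendly, and compactness yields unfriendly colorings of all locally finite graphs \cite{AMP}.

When $G$ is a Borel graph on a standard Borel space, one asks for a coloring that is Borel, or at least measurable. Conley and Tamuz \cite{CT} proved that a Borel unfriendly coloring exists almost everywhere when $G$ preserves a probability measure and has finite average degree. For graphs of bounded degree they obtained the same conclusion for quasi-invariant measures whose cocycle is close to $1$, and a Borel unfriendly coloring everywhere under subexponential growth. They asked whether Borel unfriendly colorings always exist, for locally finite graphs or at least in bounded degree, and whether finite average degree is needed in their first theorem.

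Pelayo-G\'omez \cite{PG} recently constructed a locally finite Borel graph with no Borel unfriendly coloring. Its degrees are unbounded and it has no invariant probability measure, so it leaves the bounded degree question and the measure preserving question open. He also found Borel unfriendly colorings in maximum degree at most four, provided that every component contains a cycle or a vertex of degree at most two. This does not cover $3$-regular forests; see also \cite[Section 11]{Pi}. Our main result settles the bounded degree question for every degree bound.

\begin{theorem}\label{thm:threshold}
Every Borel graph of maximum degree at most four admits a Borel unfriendly coloring. For every $d\geq 5$ there is an acyclic $d$-regular Borel graph that admits no Borel unfriendly coloring.
\end{theorem}

Thus up to degree four the three theorems of \cite{CT} hold everywhere, with no assumption on measure or growth, while from degree five on their growth assumption cannot be dropped. Theorem~\ref{thm:threshold} is immediate from two stronger statements. Together they say that a Borel coloring can always provide two neighbors of the opposite color, but in general not three, however large the degree.

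\begin{theorem}\label{thm:two}
Every locally finite Borel graph has a Borel coloring $c\from X\to 2$ in which each vertex $x$ has at least $\min\{2,\lceil \deg(x)/2\rceil\}$ neighbors of the opposite color.
\end{theorem}

\begin{theorem}\label{thm:three}
For every $d\geq 5$ there is an acyclic $d$-regular Borel graph such that, in every Borel coloring $c\from X\to 2$, some vertex has at most two neighbors of the opposite color.
\end{theorem}

The graph in Theorem~\ref{thm:three} is generated by a free Borel action of the free product $\Gamma$ of $d$ copies of $\mathbb{Z}/2\mathbb{Z}$. Every such action admits an equivariant Borel map to the free part of the shift on $2^\Gamma$ \cite{ST}, so the theorem holds for the Schreier graph of that free part as well. These graphs do have Baire measurable unfriendly colorings, by a theorem of Conley, Marks and Unger \cite[Theorem 1.7]{CMU}. Colorings with a prescribed number of opposite neighbors are studied in distributed computing by Balliu et al.\ \cite{BHLOS}, and there even two opposite neighbors cannot be obtained in $o(\log n)$ deterministic rounds.

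We next turn to invariant measures. A locally finite Borel graph $G$ on a standard probability space $(X,\mu)$ is \emph{$\mu$-preserving} if every Borel partial injection along its edges preserves $\mu$. The \emph{cost} of a Borel subgraph $H$ is $\cost(H)=\frac12\int|H_x|\,d\mu$, and $\partial A$ denotes the subgraph of edges with exactly one endpoint in $A$. The next theorem contains \cite[Theorem 1]{CT}, which is the case where one can take $A=X$.

\begin{theorem}\label{thm:cuts}
Let $G$ be a $\mu$-preserving locally finite Borel graph. Suppose that for every $\epsilon>0$ there is a Borel set $A$ with
\[
\mu(A)>1-\epsilon,\qquad \int_A\deg\,d\mu<\infty,\qquad \cost(\partial A)<\epsilon .
\]
Then $G$ has a Borel unfriendly coloring on an invariant conull Borel set. The hypothesis holds whenever the degrees of adjacent vertices have bounded ratio and $\liminf_{t\to\infty}t\,\mu(\deg>t)=0$.
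\end{theorem}

For instance, the last condition allows tails of order $1/(t\log t)$, which have infinite mean. It cannot be relaxed to allow tails of order $1/t$.

\begin{theorem}\label{thm:infinitecost}
There is a $\mu$-preserving locally finite Borel graph in which the degrees of adjacent vertices have bounded ratio and $\mu(\deg>t)=O(1/t)$, but no $\mu$-measurable coloring is unfriendly almost everywhere.
\end{theorem}

This answers the remaining question of \cite{CT}. The degree in this example has a finite $p$th moment for every $p<1$.

The proofs of Theorems~\ref{thm:two} and~\ref{thm:cuts} end by running the anti-majority dynamics of \cite{CT}; the work lies in finding an initial coloring from which they converge. For Theorem~\ref{thm:two}, convergence is certified by properly colored walks, which play a role similar to that of the finite certificates in \cite{PG}. The main new step is Lemma~\ref{lem:forest}, which produces such walks in forests. The nested finite sets in its proof are a weak form of what is now called a toast (see \cite{CM}).

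Theorem~\ref{thm:three} builds on the determinacy method of Marks \cite{Ma}, with labelings in the style of the homomorphism graphs of \cite{BCGGRV} and with Banach--Mazur moves interleaved as in \cite{Ke78}. In Marks's games a player tries to force a given color. In ours a player tries to make the color compute a given Borel set, and the contradiction comes from the Martin--Monk argument for the well-foundedness of the Wadge order (see \cite[Theorem 21.15]{Ke}). Theorem~\ref{thm:infinitecost} uses the construction scheme of \cite{PG}, in which the vertices of a one-ended tree with a parity obstruction are replaced by finite fibers. Our contribution there is a choice of tree and fiber sizes for which the invariant measure is finite.

We do not know whether every bounded degree Borel graph has a Baire measurable unfriendly coloring, or a measurable one with respect to an arbitrary Borel probability measure. Theorem~\ref{thm:three} gives no obstruction of either kind.

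\section{Proofs}

We use the following standard facts. A locally finite Borel graph has a Borel maximal independent set, and a \emph{repetitive sequence} $(X_n)_{n\in\N}$ of Borel independent sets, meaning that each vertex lies in infinitely many $X_n$ \cite[Section 4]{KST}. Every Borel family of finite connected sets has a Borel maximal subfamily of pairwise disjoint sets \cite[Lemma 7.3]{KM}. By the Lusin--Novikov theorem, quantifying over a connected component preserves Borelness. All choices from finite sets are made using fixed Borel linear orders.

To \emph{flip} a set of vertices is to change the color of each of them. A \emph{cell} of a coloring is a connected component of the spanning subgraph formed by the bichromatic edges. Every edge between two different cells is monochromatic.

\begin{lemma}\label{lem:forest}
Let $F$ be an acyclic locally finite Borel graph of minimum degree at least two, in which each vertex of degree two has a neighbor of larger degree. Then $F$ has a Borel coloring with an infinite cell in every component.
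\end{lemma}

\begin{proof}
Take a maximal Borel set of \emph{centers} at pairwise distances greater than $14$. Assign each vertex to its nearest center, breaking ties by a Borel linear order. This partitions $F$ into finite subtrees, which we call \emph{blocks}, each containing the ball of radius $7$ about its center.

On a path of length $6$ starting at a center, each of the vertices in positions $0$, $3$ and $6$ is within distance $1$ of a vertex of degree at least three. So every block $A$ contains three such vertices, and the number of edges leaving it is
\[
2+\sum_{x\in A}(\deg(x)-2)\geq 5 .
\]
Hence contracting the blocks gives a locally finite forest $\bar F$ of minimum degree at least five.

Let $c_0$ color each vertex by the parity of its distance from the center of its block. Given $c_n$, define $c_{n+1}$ as follows. On components containing an infinite cell of $c_n$, change nothing. On the other components, flip the cells in a maximal Borel family of pairwise nonadjacent cells. The edges leaving a flipped cell become bichromatic, and no other edge changes its status. Thus cells only grow, each cell is a union of blocks, and a flipped cell merges with all the cells adjacent to it. We divide the components into three invariant Borel sets and color each separately.

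If some $c_n$ has an infinite cell in the component, the sequence is eventually constant there, and we use its eventual value.

Suppose that no $c_n$ has an infinite cell in the component and that each of its vertices is flipped finitely often. By maximality, at every stage each cell is flipped or is adjacent to a flipped cell, so it grows strictly. Hence all cells of $\lim_n c_n$ in the component are infinite, and we use this limit.

In the remaining components all cells are finite at all stages, and some block is flipped infinitely often. Once one of two adjacent blocks has been flipped, the two lie in a common cell and are always flipped together. It follows that every block of the component is flipped infinitely often. View each cell as a finite subtree of $\bar F$, and choose one of its blocks as its root. For a block $B$, let $Q(B)$ be the cell containing $B$ that is flipped when $B$ is flipped for the second time. Let $\pi(B)$ be the neighbor of $B$ in the direction of the root of $Q(B)$, leaving $\pi(B)$ undefined if $B$ is that root.

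\begin{claim}
Every block $A$ in these components has at least two preimages under $\pi$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $B$ be adjacent to $A$, and let $n$ be the first stage at which either is flipped. The second flip of $B$ comes after stage $n$, so $Q(B)$ contains $A$. Since the two blocks are flipped together after stage $n$, this is at most the third flip of $A$. So $Q(B)$ is one of three cells that depend only on $A$. In each of these cells, at most one neighbor of $A$ lies on the path from $A$ to the root. Any neighbor $B$ other than these at most three blocks satisfies $\pi(B)=A$, and $A$ has at least five neighbors.
\end{proof}

Choose $g(A)\in\pi^{-1}(A)$ for each $A$. Then $g$ is a Borel injection that moves each block to an adjacent one. By the claim, every component contains a block outside the range of $g$. As $B$ ranges over such blocks, the sets $B\cup g(B)\cup g^2(B)\cup\cdots$ are pairwise disjoint infinite subtrees of $F$. Color each of them by the parity of the distance from the center of its initial block $B$, and give all other vertices color $0$. This coloring is Borel and has an infinite cell in each of the remaining components.
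\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Put $r(x)=\min\{2,\lceil\deg(x)/2\rceil\}$. Given a coloring, call $x$ \emph{unhappy} if it has fewer than $r(x)$ neighbors of the opposite color. A \emph{route} is a nonbacktracking walk along bichromatic edges which either is infinite or ends at a vertex of degree at most two. In the latter case it may have length zero.

\begin{claim}\label{claim:routes}
There is a Borel coloring $c_0$ in which a route starts at every vertex.
\end{claim}

\begin{proof}[Proof of the claim]
It suffices to find a Borel set $D$ meeting every component, and a Borel coloring of $D$, such that each vertex of $D$ starts a route contained in $D$. Indeed, by induction on the distance from $D$, we can then color every other vertex oppositely to a chosen neighbor closer to $D$.

In components with a vertex of degree at most two, let $D$ consist of those vertices, colored $0$. In the other components that contain an even cycle, let $D$ be the union of a maximal Borel family of disjoint even cycles, each properly colored.

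The remaining components have minimum degree at least three and no even cycles. Distinct cycles in them are edge-disjoint. Otherwise some two vertices would be joined by three internally disjoint paths, and two of these paths would form an even cycle. Delete one edge from each cycle, obtaining a Borel forest $F$ with the same components.

A vertex lying on $j$ cycles and on $b$ further edges has $2j+b\geq3$, so its degree in $F$ is at least $j+b\geq 2$. Suppose that $x$ has degree two in $F$. Then an edge $xx'$ was deleted from some cycle. The other neighbor of $x$ on that cycle keeps both of its edges on the cycle and at least one more edge, so it has degree at least three in $F$. Thus Lemma~\ref{lem:forest} applies to $F$. Let $D$ be the union of the infinite cells that it provides. By K\"onig's lemma, each vertex of $D$ starts an infinite route in $D$.
\end{proof}

Fix a repetitive sequence $(X_n)$, and obtain $c_{n+1}$ from $c_n$ by flipping the unhappy vertices of $X_n$.

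\begin{claim}
In every $c_n$ a route starts at every vertex, and each vertex is flipped at most once.
\end{claim}

\begin{proof}[Proof of the claim]
Assume that the first assertion holds for $c_n$. A vertex in a noninitial position of a route either has two bichromatic edges, or has one and has degree at most two. In both cases it is not unhappy. So a route of $c_n$ whose initial vertex is not flipped at step $n$ contains no vertex flipped at that step, and remains a route of $c_{n+1}$.

Let $x$ be flipped at step $n$. Then $r(x)\geq1$, and $x$ had at least $\deg(x)-r(x)+1\geq r(x)$ neighbors of its own color. These neighbors are not flipped, since $X_n$ is independent, so their routes avoid $x$ and survive. Prepending $x$ gives $r(x)$ routes of $c_{n+1}$ that start at $x$ and have distinct first edges. This proves the first assertion for $c_{n+1}$.

Let $U$ be the set of vertices on these $r(x)$ routes. In $c_{n+1}$, every $v\in U$ has at least $r(v)$ neighbors of the opposite color within $U$. By induction on the step, no vertex of $U$ is ever flipped again. In particular $x$ is not.
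\end{proof}

The limit $c=\lim_n c_n$ therefore exists and is Borel. Given $x$, choose $n$ with $x\in X_n$ so large that the colors of $x$ and its neighbors have stabilized. Since $x$ is not flipped at step $n$, it is not unhappy in $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We begin by defining the graph. Let $S$ be a set of size $d$, let $\Gamma=\langle S\mid s^2=1\text{ for }s\in S\rangle$, and let $T$ be the $d$-regular tree on $\Gamma$ with edges $\{v,vs\}$. An edge has \emph{level} $n$ if its longer endpoint is a reduced word of length $n$. It lies in \emph{branch} $s$ if that word begins with $s$.

Let $\Phi$ be the free group on generators $g_s$, $s\in S$. By residual finiteness there is a strictly decreasing sequence $\Phi=N_0>N_1>\cdots$ of finite index normal subgroups with trivial intersection. The compact metrizable group $Z=\varprojlim \Phi/N_m$ contains $\Phi$ as a subgroup. A \emph{window} is a fiber of one of the projections $Z\to\Phi/N_m$. There are countably many windows, each has proper subwindows, and every strictly decreasing sequence of windows intersects in a single point. Left multiplication by $\Phi$ permutes the windows. For each window $W$ and each $s$ there is $k\neq0$ with $g_s^kW=W$, namely the order of the relevant quotient $\Phi/N_m$.

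Let $X$ be the Borel set of all $\omega\in Z^\Gamma$ such that for every $v\in\Gamma$ and $s\in S$,
\[
\omega(vs)=g_s^{k}\,\omega(v)\quad\text{for some integer }k\neq0 .
\]
We call $k$ the \emph{exponent} of the directed edge $(v,vs)$; reversing the edge negates it. A point of $X$ is specified by an arbitrary value $\omega(1)$ and an arbitrary nonzero exponent on each edge directed away from $1$.

The group $\Gamma$ acts on $X$ by $(\gamma\omega)(v)=\omega(\gamma^{-1}v)$. For $v\neq w$, the element $\omega(w)\omega(v)^{-1}$ is a nonempty reduced word in the $g_s$. Hence every $\omega\in X$ is injective, and the action is free. The graph $G$ that joins $\omega$ to $s\omega$ for each $s\in S$ is therefore acyclic and $d$-regular.

Suppose toward a contradiction that $c\from X\to2$ is Borel and gives every vertex at least three neighbors of the opposite color. For $\omega\in X$, define a coloring of $T$ by $c_\omega(v)=c(v^{-1}\omega)$. Then
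\begin{equation}\label{eq:force}
\text{if $d-2$ neighbors of $v$ have $c_\omega$-color $a$, then $c_\omega(v)=1-a$.}
\end{equation}

Let $\Baire$ be the Baire space of sequences $y=(y_1,y_2,\dots)$ of natural numbers. For $B\subseteq\Baire$, write $\chi_B$ for its indicator and $B^c$ for its complement. Given a Borel set $B\subseteq\Baire$, a generator $s$ and a window $W$, we define a game $\game(B,s,W)$. The current window is initially $W$, and round $n=1,2,\dots$ proceeds as follows.
\begin{itemize}
\item Player I replaces the current window by a proper subwindow, plays a number $y_n$, and assigns exponents to the edges of level $n$ in branch $s$.
\item Player II replaces the current window by a proper subwindow and assigns exponents to the remaining edges of level $n$.
\end{itemize}
A play produces $y\in\Baire$ and $\omega\in X$, where $\omega(1)$ is the point common to all the windows. Player II wins if
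\[
c(\omega)=\chi_B(y).
\]
There are countably many possible moves, and $(y,\omega)$ depends continuously on the play. So the game is determined, by Martin's theorem that Borel games are determined \cite[Theorem 20.5]{Ke}. We say that a player \emph{wins the game} if that player has a winning strategy.

We need two monotonicity properties. First, if II wins $\game(B,s,W)$, then II wins $\game(B,s,V)$ for every window $V\subseteq W$. Second, suppose that I wins $\game(B,s,W)$ by a strategy whose first window is $W'$. Then I wins $\game(B,s,V)$ for every window $V\subseteq W'$. To do so, I replaces $W'$ in the first move by any proper subwindow of $V$, and otherwise follows the same strategy.

The first claim about these games says that strategies for II can be run simultaneously at several neighbors of $1$.

\begin{claim}\label{claim:delegate}
Let $J\subseteq S$ be nonempty, and suppose that II wins $\game(A,t,W)$ for every $t\in J$. Let $\omega$ be built in rounds, starting from the window $W$, as follows. In round $n$ an adversary properly shrinks the window and assigns the exponents of level $n$ in the branches not in $J$. Then we properly shrink the window and assign the exponents of level $n$ in the branches in $J$. Suppose also that a sequence $y\in\Baire$ is revealed to us, with $y_n$ known before our move in round $n+1$. Then we can ensure that $c_\omega(t)=\chi_A(y)$ for all $t\in J$.
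\end{claim}

\begin{proof}[Proof of the claim]
In round $1$, shrink the window arbitrarily, and give each edge $(1,t)$ with $t\in J$ an exponent $k_t$ such that $h_t=g_t^{k_t}$ satisfies $h_tW=W$. Thus $\omega(t)=h_t\omega(1)$.

For each $t\in J$ we run an auxiliary play of $\game(A,t,W)$ in which II follows a winning strategy. An edge $(u,u')$ of this play is identified with the edge $(tu,tu')$ of the main construction. Under this identification, I's edge of level $1$ is $(t,1)$. For $n\geq2$, I's edges of level $n$ are the main edges of level $n-1$ outside branch $t$. For $n\geq 1$, II's edges of level $n$ are the main edges of level $n+1$ in branch $t$.

We carry out round $n$ of the auxiliary plays during our move in round $n+1$, treating the elements $t\in J$ one at a time. If $V$ is the current main window, let I play the window $h_tV$, the number $y_n$, and the required exponents, all of which are already known. When II answers with a window $V'$ and some exponents, make $h_t^{-1}V'$ the current main window and copy the exponents.

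The moves made for I are legal, because $h_tW=W$ and the adversary shrinks the window in every round. The auxiliary windows intersect in $h_t\omega(1)=\omega(t)$, so the auxiliary play produces $y$ and $t^{-1}\omega$. Since II wins it, $c_\omega(t)=c(t^{-1}\omega)=\chi_A(y)$.
\end{proof}

\begin{claim}\label{claim:negate}
If II wins $\game(B^c,t,W)$ for every $t\neq s$, then II wins $\game(B,s,W)$.
\end{claim}

\begin{proof}[Proof of the claim]
Apply Claim~\ref{claim:delegate} with $J=S\setminus\{s\}$ and with I as the adversary. Then $d-1$ neighbors of $1$ have color $1-\chi_B(y)$, so $c(\omega)=\chi_B(y)$ by \eqref{eq:force}.
\end{proof}

Call a Borel set $B\subseteq\Baire$ \emph{expressible} if II wins $\game(B,s,Z)$ for every $s\in S$. We construct inexpressible sets by playing against two strategies for I at once. Note that the legal moves of $\game(B,s,W)$ do not depend on $B$.

Let $s\neq t$. Let $\sigma$ be a strategy for I in the games $\game(\cdot,t,W)$, with first window $W'$, and let $\tau$ be a strategy for I in the games $\game(\cdot,s,W')$. Start from the window $W$. In each round, $\sigma$ moves first and $\tau$ second. Then we properly shrink the window and assign the exponents of that level in the other $d-2$ branches.

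This is a legal play against each strategy. For $\sigma$, the $n$th move of II consists of our $n$th window and the exponents of level $n$ outside branch $t$. For $\tau$, it consists of the $(n+1)$st window of $\sigma$ and the exponents of level $n$ outside branch $s$.

At each position where we are to move, fix a surjection from $\N$ onto our legal moves. Every $\eta\in\Baire$ now codes a play. This play produces a point $\omega_\eta\in X$, depending continuously on $\eta$, and the two sequences of numbers $f_\sigma(\eta)$ and $f_\tau(\eta)$ played by $\sigma$ and $\tau$. The maps $f_\sigma$ and $f_\tau$ are \emph{contractions}, meaning that the $n$th term of the output depends only on $\eta_1,\dots,\eta_{n-1}$. Define the Borel set
\[
A_{\sigma,\tau}=\{\eta\in\Baire: c(\omega_\eta)=1\}.
\]

\begin{claim}\label{claim:diagonal}
The set $A_{\sigma,\tau}$ is not expressible.
\end{claim}

\begin{proof}[Proof of the claim]
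Suppose that $A=A_{\sigma,\tau}$ is expressible. By monotonicity, II wins $\game(A,u,W)$ for all $u\in S$. Apply Claim~\ref{claim:delegate} with $J=S\setminus\{s,t\}$, with $\sigma$ and $\tau$ together as the adversary, and with $y_n$ the least code of our own move in round $n$. This code is known before round $n+1$, as required. The resulting point is $\omega=\omega_y$, and for all $u\in J$,
\[
c_\omega(u)=\chi_A(y)=c(\omega)=c_\omega(1).
\]
Since $|J|=d-2$, this contradicts \eqref{eq:force}.
\end{proof}

\begin{claim}\label{claim:descend}
If a Borel set $B$ is not expressible, then there are a Borel set $A$ that is not expressible and contractions $f^0,f^1\from\Baire\to\Baire$ such that
\[
\chi_B(f^i(\eta))\equiv\chi_A(\eta)+i\pmod 2\qquad\text{for all $\eta\in\Baire$ and $i\in\{0,1\}$.}
\]
\end{claim}

\begin{proof}[Proof of the claim]
By determinacy, I wins $\game(B,s,Z)$ for some $s$. By monotonicity, there is a window $W$ such that I wins $\game(B,s,V)$ for every window $V\subseteq W$. In particular II does not win $\game(B,s,W)$. By Claim~\ref{claim:negate} and determinacy, there is $t\neq s$ such that I has a winning strategy $\sigma$ in $\game(B^c,t,W)$. Let $W'\subseteq W$ be the first window of $\sigma$, and let $\tau$ be a winning strategy for I in $\game(B,s,W')$.

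The set $A=A_{\sigma,\tau}$ is not expressible, by Claim~\ref{claim:diagonal}. Since both strategies win, for every $\eta$ the value $\chi_A(\eta)=c(\omega_\eta)$ differs from both $\chi_{B^c}(f_\sigma(\eta))$ and $\chi_B(f_\tau(\eta))$. So we may take $f^0=f_\sigma$ and $f^1=f_\tau$.
\end{proof}

We finish with the Martin--Monk argument. Claim~\ref{claim:diagonal}, applied to arbitrary strategies, gives a Borel set $B_0$ that is not expressible. Iterating Claim~\ref{claim:descend} gives Borel sets $B_j$ and contractions $f_j^0,f_j^1$ with
\[
\chi_{B_j}(f_j^i(\eta))\equiv\chi_{B_{j+1}}(\eta)+i\pmod2 .
\]
For each $\alpha\in2^\N$ there is a unique sequence $(\eta^j)_{j\in\N}$ in $\Baire$ with $\eta^j=f_j^{\alpha_j}(\eta^{j+1})$ for all $j$. Indeed, these equations determine the first terms of all the $\eta^j$, then the second terms, and so on. The $n$th term of $\eta^j$ depends only on $\alpha_j,\dots,\alpha_{j+n-1}$. Hence $\varphi(\alpha)=\chi_{B_0}(\eta^0)$ is a Borel function of $\alpha$.

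For every $j$ we have
\[
\varphi(\alpha)\equiv\chi_{B_{j+1}}(\eta^{j+1})+\alpha_0+\dots+\alpha_j\pmod2,
\]
and $\eta^{j+1}$ does not depend on $\alpha_j$. So changing any single coordinate of $\alpha$ changes $\varphi(\alpha)$. But $\varphi$ has the Baire property, so it is constant on a comeager subset of some cylinder. Changing a coordinate not fixed by that cylinder is a homeomorphism of the cylinder, so it maps some point of this comeager subset to another. This is a contradiction.
\end{proof}

It remains to treat measure preserving graphs. When the cost is infinite, the potential used in \cite{CT} may be infinite as well. We start instead from a coloring that is nearly optimal on each of a sequence of pieces, so that only a finite decrease is available.

\begin{proof}[Proof of Theorem~\ref{thm:cuts}]
For $k\geq1$, choose $A_k$ as in the hypothesis with $\epsilon=2^{-k}$, and put $P_k=A_k\setminus\bigcup_{j<k}A_j$. After discarding an invariant null set, the sets $P_k$ partition $X$. Let $H$ consist of the edges joining different pieces. An edge from $P_j$ to $P_k$ with $j<k$ lies in $\partial A_j$, so $\cost(H)\leq1$.

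For a Borel coloring $c$, let $m_H(c)$ be the cost of the monochromatic edges in $H$, and let $m_k(c)$ be the cost of those inside $P_k$. These numbers are finite, and $m_k(c)$ depends only on $c\restriction P_k$. We can therefore choose a Borel coloring $c_0$ such that $m_k(c_0)\leq m_k(c)+2^{-k}$ for all $k$ and all Borel $c$.

Fix a repetitive sequence $(X_n)$. Let $B_n$ be the set of vertices of $X_n\cap\bigcup_{k\leq n}P_k$ that share their $c_n$-color with more than half of their neighbors. Obtain $c_{n+1}$ from $c_n$ by flipping $B_n$.

Fix $N$ and put $M(c)=m_H(c)+\sum_{k\leq N}m_k(c)$. For $n\leq N$, every edge meeting $B_n$ lies in $H$ or inside some $P_k$ with $k\leq N$. It has exactly one endpoint in $B_n$, by independence. Each vertex of $B_n$ loses more monochromatic edges than it gains, so the invariance of $\mu$ gives
\[
M(c_n)-M(c_{n+1})\geq\mu(B_n).
\]
Summing over $n\leq N$,
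\[
\sum_{n\leq N}\mu(B_n)\leq M(c_0)-M(c_{N+1})\leq \cost(H)+\sum_{k\leq N}2^{-k}\leq2 .
\]
By the Borel--Cantelli lemma, $(c_n)$ converges on an invariant conull Borel set. Each vertex belongs to $X_n\cap\bigcup_{k\leq n}P_k$ for infinitely many $n$, and so for some $n$ after its color and those of its neighbors have stabilized. Hence the limit is unfriendly on this set.

For the last assertion, suppose that $\deg(y)\leq K\deg(x)$ whenever $x$ and $y$ are adjacent, and let $A=\{x:\deg(x)\leq t\}$. Every vertex with a neighbor in $A$ has degree at most $Kt$. Therefore
\[
\cost(\partial A)=\int_{X\setminus A}|G_y\cap A|\,d\mu(y)\leq Kt\,\mu(\deg>t).
\]
The hypothesis follows by choosing a suitable large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinitecost}]
Put $p_n=2^{n+2}-2$ and $q_n=p_n+1$. For each $n\in\N$ and $y\in2^\N$, take disjoint finite \emph{fibers} $A_n(y)$, $R_n(y)$ and $B_n(y)$, of sizes $p_n$, $q_n$ and $q_n$ respectively. Assign a parent to each fiber by the rules
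\begin{gather*}
A_n(0y)\mapsto B_n(y),\qquad A_n(1y)\mapsto R_n(y),\qquad R_n(y)\mapsto B_n(y),\\
B_n(iy)\mapsto A_{n+1}(y)\quad\text{for } i\in\{0,1\},
\end{gather*}
where $iy$ is the sequence $y$ with the digit $i$ prepended. Let $X$ be the union of the fibers, and let $G$ join every vertex of a fiber to every vertex of its parent.

Numbering the vertices of each fiber identifies $X$ with a countable disjoint union of copies of $2^\N$. Let $\lambda$ be the coin-tossing measure. Give each of the $p_n$ copies forming the fibers $A_n(\cdot)$ the measure $4^{-n}\lambda$. Give each of the $2q_n$ copies forming the fibers $R_n(\cdot)$ and $B_n(\cdot)$ the measure $\frac12 4^{-n}\lambda$. Prepending a fixed digit halves $\lambda$, so each parent rule induces measure preserving maps between the corresponding copies. The graphs of these maps cover the edges of $G$. The fibers with index $n$ have total measure $4^{-n}(p_n+q_n)=O(2^{-n})$. So the measure is finite, and $G$ preserves its normalization $\mu$.

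The numbers of neighbors of a vertex in the parent fiber and in the child fibers are as follows.
\[
\begin{array}{l|l|l}
\text{fiber}&\text{parent}&\text{children}\\\hline
A_0(y)&3&0\\
A_n(y),\ n\geq1&q_n&2q_{n-1}=q_n-1\\
R_n(y)&q_n&p_n=q_n-1\\
B_n(y)&p_{n+1}&p_n+q_n=p_{n+1}-1
\end{array}
\]
A vertex with index $n$ thus has degree between $2^{n+1}$ and $2^{n+4}$, and adjacent vertices have indices differing by at most one. This gives the bounded ratio of degrees and the estimate $\mu(\deg>t)=O(1/t)$.

Suppose that a measurable coloring is unfriendly almost everywhere. Then it is unfriendly on an invariant conull Borel set, and we restrict to that set. The vertices of a fiber all have the same neighborhood, of odd size, so they all take the color opposite to its majority. Hence each fiber is monochromatic. The parent fiber makes up more than half of this neighborhood, so each fiber is colored oppositely to its parent.

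Let $f_n(y)$ be the color of $A_n(y)$, where $y=y_0y_1y_2\cdots$. Following parents from $A_n(y)$ reaches $A_{n+1}(y_2y_3\cdots)$ in $2+y_0$ steps. So for almost every $y$ and all $n$,
\[
f_0(y)\equiv f_n(y_{2n}y_{2n+1}\cdots)+y_0+y_2+\dots+y_{2n-2}\pmod2 .
\]
Consequently, changing any one even coordinate of $y$ changes $f_0(y)$ almost surely. On the other hand, $f_0$ is measurable, so it agrees outside a set of measure less than $1/4$ with a function of finitely many coordinates. Changing an even coordinate beyond these changes $f_0$ with probability less than $1/2$, a contradiction.
\end{proof}

\end{document}
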